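\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the Burns--Krantz theorem for wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The study of boundary rigidity goes back to the following counterpart of
{\sc Cartan}'s uniqueness theorem, found by {\sc Burns} and {\sc Krantz} \cite{BK94}:

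\medskip
{\em The identity is the only holomorphic self-map $f$ of a smoothly bounded
strongly pseudoconvex domain that satisfies $f(z)-z=o(|z-p|^3)$ at a boundary point $p$.}
\medskip

Extensions were given by {\sc Huang} \cite{H95}, {\sc Zimmer} \cite{Z22},
{\sc Rong} \cite{R23} and others. Recently {\sc Lou--Qiao--Wang--Zhong}
\cite{LQWZa,LQWZb} reached every Dini-smooth boundary point of a bounded domain.
Their results concern maps defined on the whole domain. They hold in dimension
one as well, where the statement for germs is false (take $z+z^5$ on the upper half-plane).

Germs of maps between wedges in $\C^N$, $N\ge2$, were treated by
{\sc Baracco--Zaitsev--Zampieri} \cite{BZZ06}. In this note we give a short
self-contained proof of their theorem, and we correct its statement by a hypothesis
on the edge. The terminology is recalled in \S\ref{prelim}.

\begin{Thm}\label{self}
Let $W\subset\C^N$ be a strongly pseudoconvex wedge with edge $M$ at $p$,
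where $M$ is minimal at every point near $p$. If a germ $f$ at $p$ of a holomorphic
self-map of $W$ satisfies
$$f(z)=z+o(|z-p|^3)$$
as $z\to p$ nontangentially, then $f$ is the identity. It suffices to have this
estimate in a single proper cone in $W$, which depends on $f$ only through its
domain of definition.
\end{Thm}

The hypothesis on $M$ holds whenever $M$ is of finite type at $p$, in particular when
its Levi form is generating. It does not appear in \cite{BZZ06}, where the result is deduced
from a theorem on maps between two wedges, \cite[Theorem~2.2]{BZZ06}.
{\em That theorem is false as stated}, as Example~\ref{counter} shows. The gap is in
\cite[Lemma~4.3]{BZZ06}, whose proof asserts that strong pseudoconvexity forces
stationary discs to have defect zero.

We prove the theorem for two wedges under the above hypothesis. For real-analytic edges
this hypothesis is necessary and sufficient (Proposition~\ref{sharp}), and our proof also works
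whenever the assertion about the defect is true (Remark~\ref{defect}).
For self-maps of domains with corners we remove the hypothesis altogether
(Proposition~\ref{corner}). We do not decide whether it can be removed from
Theorem~\ref{self} for arbitrary wedges. This is claimed in \cite{BZZ06}, but the
argument given there does not establish it.

As in \cite{BZZ06}, the plan is to show that $f$ fixes small stationary discs through $p$.
The proof in \cite{BZZ06} takes these discs from the theory of {\sc Tumanov} \cite{T01}
and builds a strongly convex domain around each of them. It then applies {\sc Lempert}'s
theorems on holomorphic retractions and on the boundary regularity of geodesics, together with a
one-variable rigidity theorem derived from Julia's lemma. None of this is needed here.
Once the residue of the lift is taken as the parameter, the discs come from one
application of the implicit function theorem. Their rigidity follows from the
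maximum principle for one explicit harmonic function. A residue computation shows
that they fill a set of uniqueness.

A strongly pseudoconvex hypersurface is minimal at each of its points, so we recover
\cite[Corollary~1.2]{BZZ06} unchanged:

\begin{Cor}\label{hyp}
Let $p$ be a point of a strongly pseudoconvex hypersurface in $\C^N$, $N\ge2$.
A germ at $p$ of a holomorphic self-map of the pseudoconvex side that equals
$z+o(|z-p|^3)$ nontangentially is the identity.
\end{Cor}

Both statements are contained in Theorem~\ref{main} below, the corrected theorem for two wedges.

\section{Preliminaries and the general statement}\label{prelim}

Let $M\subset\C^N$ be a smooth generic submanifold of codimension $d$ through $p=0$,
and put $T^c_qM:=T_qM\cap iT_qM$. In suitable linear coordinates
$z=(x+iy,w)\in\C^d\times\C^{N-d}$ we have, near $0$,
$$M=\{\rho=0\},\qquad \rho=h(x,w)-y,\qquad h(0)=0,\quad dh(0)=0.$$
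We identify the normal space at $0$ with the $y$-space $\R^d$.
The {\em Levi form} is $L(v):=\sum\rho_{z_j\bar z_k}(0)v_j\bar v_k\in\R^d$, $v\in T^c_0M$.
The manifold $M$ is {\em minimal} at $q$ if no submanifold $S\subset M$ of smaller
dimension through $q$ satisfies $TS\supset T^cM|_S$.

For open cones in $\R^d$, the notation $\G'\ll\G$ means
$\overline{\G'}\setminus\{0\}\subset\G$. Following \cite{BZZ06}, a domain $W$ is a
{\em wedge with edge $M$ at $0$} and directional cone $\G$ if, whenever $\G'\ll\G\ll\G''$,
\begin{equation}\label{wedge}
\{-\rho\in\G'\}\subset W\subset\{-\rho\in\G''\}\quad\text{in some neighborhood of }0.
\end{equation}
It is {\em strongly pseudoconvex} if there are $v_0\in T^c_0M$ and $c^0\in\R^d$ such that
\begin{gather}
L(v_0)\in\G,\label{inner}\\
c^0\cdot L\text{ is positive definite, and } c^0\cdot y>0
\text{ for } y\in\overline\G\setminus\{0\}.\label{outer}
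\end{gather}
A cone in $\C^N$ with vertex $0$ is {\em proper} in $W$ if a slightly wider cone lies in $W$
near $0$. Any sufficiently thin cone around a vector whose $y$-component is in $\G$
is proper. {\em Nontangential} limits are limits within proper cones.

A {\em germ} of a holomorphic map from a wedge $U$ to a wedge $V$ is represented by a
holomorphic map $f\colon U_0\to V$, where $U_0\subset U$ is a connected open set that agrees with $U$
near $0$. We do not assume that $f$ is bounded or that it has an unrestricted limit at $0$.

\begin{Thm}\label{main}
Let $U$ and $V$ be strongly pseudoconvex wedges with edge $M$ at $p$, where $M$ is
minimal at every point near $p$, and let $U_0$ be as above. Then there is a proper cone
$\mathcal C$ in $U$ such that the identity is the only possible holomorphic map
$f\colon U_0\to V$ with $f(z)=z+o(|z-p|^3)$ as $z\to p$ in $\mathcal C$.
\end{Thm}

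The proof uses only \eqref{inner} and the first inclusion in \eqref{wedge} for $U$,
and only \eqref{outer} and the second inclusion for $V$. From now on $v_0$
refers to $U$ and $c^0$ to $V$. Some hypothesis on $M$ is indispensable:

\begin{Exa}\label{counter}
In $\C^3$ with coordinates $(z_1,z_2,w)$, $z_j=x_j+iy_j$, the Siegel domains
$$U=\{y_1-|w|^2>2|y_2|\},\qquad V=\{y_1-|w|^2>|y_2|\}$$
are strongly pseudoconvex wedges with edge $M=\{y_1=|w|^2,\ y_2=0\}$ at $0$.
Indeed, $L(v)=(|v|^2,0)$ and one can take $c^0=(1,0)$. For $|y_2|<1/2$ we have
$$\Re z_2^4=(x_2^2-3y_2^2)^2-8y_2^4\ge-|y_2|.$$
Hence $f(z_1,z_2,w):=(z_1+iz_2^4,z_2,w)$ maps $U\cap\{|y_2|<1/2\}$ into $V$,
although $f(z)=z+O(|z|^4)$. Here every analytic disc attached to $M$ through $0$
lies in $\{z_2=0\}$.
\end{Exa}

\section{Supporting quadrics and the conormal bundle}\label{support}

Write $\la\omega,X\ra=\sum\omega_jX_j$. A covector $\omega$ is {\em conormal} at $q\in M$
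if $\Re\la\omega,\cdot\ra=0$ on $T_qM$, that is, if $\omega=c\cdot\pa\rho(q)$ with $c\in\R^d$.
Such a covector vanishes on $T^c_qM$. The pairs $(q,\omega)$ form a submanifold
$N^*M\subset\C^{2N}$ of real dimension $2N$. A vector $(0,\chi)$ is tangent to $N^*M$
exactly when $\chi$ is conormal. Put $\xi:=c^0\cdot\pa\rho(0)$.

\begin{Lem}\label{quadric}
There are $R,\kappa>0$, a holomorphic quadratic form $Q$ and a neighborhood $\Lambda$ of
$(0,\xi)$ in $N^*M$ such that
\begin{equation}\label{supp}
\Re\big(\la\omega,z-q\ra+Q(z-q)\big)\le-\kappa|z-q|^2
\end{equation}
for all $(q,\omega)\in\Lambda$ and all $z\in V\cup M$ with $|z|\le R$.
\end{Lem}

\begin{proof}
Put $r_c:=c\cdot\rho+K|\rho|^2$. Since $c^0\cdot L$ is positive definite, we can fix $K$ so that
$r_{c^0}$ is strictly plurisubharmonic at $0$. The quadratic part of its Taylor expansion
is then at least $2\Re Q(z)+4\kappa|z|^2$ for suitable $Q$ and $\kappa>0$.
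For $c$ near $c^0$, and for $z$ and $q\in M$ near $0$, Taylor's formula at $q$ gives
$$r_c(z)\ge2\Re\big(\la c\cdot\pa\rho(q),z-q\ra+Q(z-q)\big)+2\kappa|z-q|^2.$$
By \eqref{wedge} and \eqref{outer} there is $\eps>0$ such that $c\cdot\rho\le-\eps|\rho|$ on
$V\cup M$ near $0$, for all $c$ near $c^0$. Thus $r_c\le0$ on $V\cup M$ near $0$.
\end{proof}

This inequality is all that we shall use about $V$. It also gives the properties
of $\Lambda$ that we need. The second of them is due to {\sc Webster} \cite{W78} for
hypersurfaces and to {\sc Tumanov} \cite{T01} in general.

\begin{Cor}\label{tangent}
Let $T$ be any tangent space of $\Lambda$. Then:
\begin{enumerate}
\item[(i)] $\Re\big(\la\chi,X\ra-2Q(X)\big)\ge2\kappa|X|^2$ for all $(X,\chi)\in T$;
\item[(ii)] $T\oplus iT=\C^{2N}$;
\item[(iii)] the form $\Omega\big((X,\chi),(X',\chi')\big):=\la\chi,X'\ra-\la\chi',X\ra$
is purely imaginary on $T$.
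\end{enumerate}
\end{Cor}

\begin{proof}
For $(q,\omega),(q',\omega')\in\Lambda$, add \eqref{supp} with $z=q'$ to the same
inequality with the two points interchanged:
$$\Re\big(\la\omega'-\omega,q'-q\ra-2Q(q'-q)\big)\ge2\kappa|q'-q|^2.$$
Letting the points merge gives (i). If $(X,\chi)\in T\cap iT$, then adding (i) for
$(X,\chi)$ and for $(iX,i\chi)$ gives $X=0$. So $\chi$ and $i\chi$ are both conormal, and
$\chi=0$ because $M$ is generic. This proves (ii). Finally, $\Re\Omega$ is the exterior
derivative of the form $\Re\la\omega,dz\ra$, which vanishes on $\Lambda$.
\end{proof}

\section{Stationary discs with a prescribed residue}\label{discs}

Let $\D$ be the unit disc and $\mathcal A$ the Banach space of vector-valued holomorphic
functions on $\D$ of class $C^{2,1/2}(\overline\D)$. A disc $\Phi\in\mathcal A$ is
{\em stationary}, in the sense of {\sc Lempert} \cite{L81} and {\sc Tumanov} \cite{T01},
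if it has a {\em lift}. This is a covector function $\Phi^*\not\equiv0$ with
$\zeta\Phi^*\in\mathcal A$ such that $(\Phi,\Phi^*)$ maps $\pa\D$ into $N^*M$.
We construct the disc and its lift together, by solving {\sc Bishop}'s equation \cite{B65}
for $\Lambda$ with a prescribed pole.

\begin{Lem}\label{exist}
For small $a\in\C^N$ and for $\lambda\in\Lambda$ near $(0,\xi)$ there is a pair $(\Phi,\Phi^*)$
that maps $\pa\D$ into $\Lambda$ and $1$ to $\lambda$, such that $\Phi$ and $\Phi^*-a/\zeta$
belong to $\mathcal A$ and depend smoothly on $(a,\lambda)$. For $a=0$ the pair is constant.
The pairs $(\Phi_a,\Phi_a^*)$ corresponding to $\lambda=(0,\xi)$ satisfy
\begin{equation}\label{expand}
\Phi_a=(\zeta-1)v(a)+O(|a|^2),\qquad \Phi_a^*=\xi+a/\zeta+O(|a|),
\end{equation}
with errors measured in $\mathcal A$, where $v\colon\C^N\to T^c_0M$ is $\R$-linear and onto.
\end{Lem}

\begin{proof}
By Corollary~\ref{tangent}(ii) there are complex affine coordinates $Z$ on $\C^{2N}$,
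centered at $(0,\xi)$, in which $\Lambda$ is locally $\{\Im Z=H(\Re Z)\}$ with $H(0)=0$, $dH(0)=0$.
Let $b$ represent the vector $(0,a)$ in these coordinates. We look for
$Z=b/\zeta+Z_0$, $Z_0\in\mathcal A$, such that
$$\Im Z=H(\Re Z)\ \text{ on }\pa\D,\qquad \Re Z(1)=\Re\lambda.$$
At the origin, the derivative of this system with respect to $Z_0$ is
$Y\mapsto(\Im Y|_{\pa\D},\Re Y(1))$. It is an isomorphism onto
$C^{2,1/2}(\pa\D,\R^{2N})\times\R^{2N}$, because harmonic conjugation preserves $C^{2,1/2}$.
The implicit function theorem gives the family. By uniqueness, $Z\equiv\lambda$ when $a=0$.

For $\lambda=(0,\xi)$, the part of $Z$ that is linear in $a$ has residue $b$, is real on $\pa\D$
and vanishes at $1$. So it equals $b(1/\zeta-1)+\bar b(\zeta-1)$. This gives
\eqref{expand}, with $v(a)$ the first component of the vector represented by $\bar b$.
Explicitly, write $(0,a)=(X_1,\chi_1)+i(X_2,\chi_2)$ with $(X_j,\chi_j)\in T_{(0,\xi)}\Lambda$.
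Then $X_2=iX_1$, and $v(a)=X_1-iX_2=2X_1\in T_0^cM$. Every $X_1\in T^c_0M$ occurs,
since both $X_1$ and $iX_1$ lift to tangent vectors of $\Lambda$.
\end{proof}

Fix $a_0$ with $v(a_0)=v_0$. The next lemma corresponds to \cite[Lemma~4.2]{BZZ06}.

\begin{Lem}\label{inside}
If $t>0$ is small and $|a-ta_0|<t^2$, then $\Phi_a(\D)\subset U_0$, and the
$y$-component of $-\Phi_a'(1)$ lies in the directional cone of $U$.
\end{Lem}

\begin{proof}
The function $\rho\circ\Phi_a$ vanishes on $\pa\D$, and
$\pa_\zeta\pa_{\bar\zeta}(\rho\circ\Phi_a)=t^2L(v_0)+O(t^3)$ by \eqref{expand}.
Comparing each component with multiples of $1-|\zeta|^2$ by the maximum principle, we get
\begin{equation}\label{depth}
-\rho(\Phi_a(\zeta))=t^2(1-|\zeta|^2)\big(L(v_0)+O(t)\big)
\end{equation}
uniformly on $\D$. The first assertion follows from \eqref{wedge} and \eqref{inner}.
For the second, divide \eqref{depth} by $1-\zeta$ and let $\zeta\to1$ along the radius.
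\end{proof}

It remains to see that there are enough discs. For a generating Levi form, {\sc Tumanov}
\cite{T19} proved that the boundaries of stationary discs through a point cover an open subset of $M$,
by finding a disc of defect zero. We avoid looking for such a disc. Instead we adapt to stationary discs
the rank argument that he used for the space of all attached discs \cite{T88} (see also \cite{BRT94}).

\begin{Lem}\label{fill}
Suppose that $M$ is minimal at every point near $0$. If $A$ is a nonempty open set of
sufficiently small parameters, then $\bigcup_{a\in A}\Phi_a(\D)$ contains a generic
submanifold of $\C^N$.
\end{Lem}

\begin{proof}
We claim that at every small $a$ the image of the differential of $a\mapsto\Phi_a(-1)$
contains $T^c_{\Phi_a(-1)}M$. Let $J=(\dot\Phi,\dot\Phi^*)$ be the derivative of
$(\Phi_a,\Phi_a^*)$ in a direction $\dot a\in\C^N$. Let $\beta$ be a covector with
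$\Re\la\beta,\dot\Phi(-1)\ra=0$ for all $\dot a$. We must show that $\beta$ vanishes on $T^c_{\Phi_a(-1)}M$.

The derivatives of $(\Phi,\Phi^*)$ with respect to $\lambda$ have no pole and are
tangent to $\Lambda$ along $\pa\D$. Their values at $-1$ fill the tangent space of $\Lambda$,
since this is so for $a=0$. By Corollary~\ref{tangent}(ii) there are two such derivatives
$Y_j=(X_j,\chi_j)$ with
\begin{equation}\label{split}
(0,\beta)=Y_1(-1)+iY_2(-1).
\end{equation}
Apply $\Re\Omega(J(-1),\cdot)$ to both sides. In view of Corollary~\ref{tangent}(iii), we find that the
function $\varphi:=\Omega(J,Y_2)$ vanishes at $-1$. It also vanishes at $1$, because $J(1)=0$.

Now $\varphi$ is imaginary on $\pa\D$, and its only possible singularity is a simple pole at $0$ with residue
$\alpha=\la\dot a,X_2(0)\ra$. Hence $\varphi-\alpha/\zeta+\bar\alpha\zeta$ is holomorphic and
imaginary on $\pa\D$, so it is constant. Comparing its values at $\pm1$ gives $\Im\alpha=0$.
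As $\dot a$ is arbitrary, $X_2(0)=0$.

The holomorphic function $\la\chi_2,X_2\ra-2Q(X_2)$ therefore has mean value zero on $\pa\D$,
and Corollary~\ref{tangent}(i) forces $X_2\equiv0$. By \eqref{split}, $X_1(-1)=0$ as well.
Thus $\chi_1(-1)$ and $\chi_2(-1)$ are conormal, and $\beta=\chi_1(-1)+i\chi_2(-1)$
vanishes on $T^c_{\Phi_a(-1)}M$, as claimed.

On a small open subset of $A$ the map $a\mapsto\Phi_a(-1)$ has constant rank, and
its image is a submanifold $S\subset M$. By the claim $TS\supset T^cM|_S$, so $S$ is open in $M$ by
minimality. Since $M$ is generic, at some $a\in A$ the vectors $\dot\Phi(-1)$ span
$\C^N$ over $\C$. So do the vectors $\dot\Phi(\zeta_0)$ for $\zeta_0\in\D$ close to $-1$.
Hence the image of $a\mapsto\Phi_a(\zeta_0)$ contains a totally real submanifold of dimension $N$.
\end{proof}

\begin{Rem}\label{defect}
Minimality enters the proof of Theorem~\ref{main} only here. It is not needed if some $\Phi_a$, $a\in A$,
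has {\em defect zero}, that is, has no lift without a pole. In that case $X_2\equiv0$ implies
$\chi_2\equiv0$. So $\beta$ is conormal, and the vectors $\dot\Phi(-1)$ already fill the tangent space of $M$.
\end{Rem}

\section{Rigidity of small stationary discs}\label{rigidity}

We do not know in advance that $f\circ\Phi_a$ stays near $0$. The following lemma shows that it
does so on a large horodisc. The device of inserting a logarithmic pole goes back to
{\sc Sibony} \cite{S81}. For closely related statements see \cite{FN22} and \cite[\S3]{LQWZb}.

\begin{Lem}\label{local}
There are $\delta\in(0,R)$ and $C>0$ such that, for every holomorphic map $\Psi\colon\D\to V$
and every $\zeta\in\D$ with $|\Psi(\zeta)|=\delta$,
$$\frac{1-|\zeta|^2}{|1-\zeta|^2}\le C\limsup_{s\uparrow1}\frac{|\Psi(s)|}{1-s}.$$
\end{Lem}

\begin{proof}
The function $\sigma:=\Re(\la\xi,z\ra+Q(z))+\kappa|z|^2/2$ is strictly plurisubharmonic,
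and $\sigma\le-\kappa|z|^2/2$ on $V\cap\{|z|\le R\}$ by \eqref{supp}. So
$\max(\sigma,-\kappa R^2/4)$ extends, by the constant $-\kappa R^2/4$, to a plurisubharmonic function
$\tilde\sigma\le0$ on $V$. Choose $\delta<R/2$ so that $\tilde\sigma=\sigma$ for $|z|<2\delta$.
Let $\theta\le0$ be smooth on $\C^N\setminus\{0\}$, equal to $\log|z|$ near $0$, and zero for
$|z|\ge\delta/2$. For a large constant $K'$ and every $q$ with $|q|=\delta$, the function
$\sigma_q:=K'\tilde\sigma+\theta(\cdot-q)\le0$ is plurisubharmonic on $V$. Moreover,
$\sigma_q\ge-C|z|$ near $0$, with $C$ independent of $q$.

Take $q=\Psi(\zeta)$. The subharmonic function $\sigma_q\circ\Psi\le0$ has a logarithmic pole
at $\zeta$, so it lies below the Green function of $\D$:
$$\sigma_q(\Psi(s))\le\log\Big|\frac{s-\zeta}{1-\bar\zeta s}\Big|
=-(1-s)\frac{1-|\zeta|^2}{|1-\zeta|^2}+o(1-s).$$
Divide by $1-s$ and let $s\uparrow1$.
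\end{proof}

In the next proof, the idea of pairing $\Psi-\Phi_a$ with the lift comes from \cite[Proposition~6.1]{BZZ06},
where it is used under an unrestricted asymptotic condition. The final appeal to the Hopf lemma
is as in \cite{BK94,H95}.

\begin{Pro}\label{rigid}
The following holds for all sufficiently small $a\ne0$. If $\Psi\colon\D\to V$ is holomorphic and
$\Psi(s)=\Phi_a(s)+o((1-s)^3)$ as $s\uparrow1$, then $\Psi\equiv\Phi_a$.
\end{Pro}

\begin{proof}
Put $g:=\Psi-\Phi_a$ and, for $0<s<1$,
$$G:=\la\Phi_a^*,g\ra+Q(g),\qquad m_s(\zeta):=(1-s\zeta)(1-s/\zeta).$$
The function $\zeta G$ is holomorphic on $\D$ and bounded on
$D:=\{\zeta\in\D:|\Psi(\zeta)|<\delta\}$, and $G(s)=o((1-s)^3)$. We first check that at every point of $\pa D$
\begin{equation}\label{bdry}
\limsup\Re(G/m_s)\le0\qquad\text{and}\qquad|\zeta m_s|\ge(1-s)^2/2,
\end{equation}
the upper limit being taken from within $D$.

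Let $\zeta_0\in\pa D\cap\pa\D$. Inequality \eqref{supp} with
$(q,\omega)=(\Phi_a,\Phi_a^*)(\zeta_0)$ and $z=\Psi(\zeta)$ gives
\begin{equation}\label{circle}
\limsup_{D\ni\zeta\to\zeta_0}\big(\Re G+\kappa|g|^2\big)\le0.
\end{equation}
Since $m_s(\zeta_0)=|1-s\zeta_0|^2$, we obtain \eqref{bdry} at $\zeta_0$.

The rest of $\pa D$ lies in $E:=\{\zeta\in\D:|\Psi(\zeta)|=\delta\}$. By Lemma~\ref{local} and \eqref{expand},
\begin{equation}\label{horo}
1-|\zeta|^2\le C'|a|\,|1-\zeta|^2\quad\text{on }E.
\end{equation}
Here and below the constants are independent of $\Psi$ and $s$. In particular $|\zeta|=1+O(|a|)$ on $E$. We have
$1-s/\zeta=1-s\bar\zeta-s(1-|\zeta|^2)/\zeta$ and $|1-s\zeta|\ge s|1-\zeta|$.
Hence \eqref{horo} and \eqref{expand} give, on $E$,
$$m_s=|1-s\zeta|^2\big(1+O(|a|)\big),\qquad G=\la\xi,\Psi\ra+Q(\Psi)+O(|a|).$$
By \eqref{supp} at $(0,\xi)$ it follows that, for small $a$,
\begin{equation}\label{free}
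|1-s\zeta|^2\,\Re(G/m_s)\le-\kappa\delta^2+O(|a|)<0\quad\text{on }E.
\end{equation}
Thus \eqref{bdry} holds on all of $\pa D$.

Now consider the harmonic function
$$u_s(\zeta):=\Re\frac{\zeta G(\zeta)-sG(s)}{(\zeta-s)(1-s\zeta)}
=\Re\frac{G(\zeta)}{m_s(\zeta)}-\Re\frac{sG(s)}{\zeta m_s(\zeta)},\qquad\zeta\in\D.$$
By \eqref{bdry} and the maximum principle, $u_s\le2|G(s)|/(1-s)^2$ on $D$. Letting
$s\uparrow1$, we find that $F:=\zeta G/(1-\zeta)^2$ satisfies $\Re F\ge0$ on $D$.

The points where the inequality in \eqref{horo} fails form a disc tangent to $\pa\D$ at $1$.
This disc misses $E$ and meets $D$, so it lies in $D$. Since $F(s)=o(1-s)$, the Hopf lemma in this disc
gives $\Re F\equiv0$, hence $F\equiv0$ and $G\equiv0$. Then $E$ is empty by \eqref{free}, so $D=\D$.
Finally, \eqref{circle} shows that $g$ tends to $0$ at every point of $\pa\D$. Thus $g\equiv0$.
\end{proof}

\section{Proofs of Theorems~\ref{self} and \ref{main}}

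Fix $t>0$ so small that Lemmas~\ref{inside} and \ref{fill} and Proposition~\ref{rigid} apply
for $|a-ta_0|<t^2$. By Lemma~\ref{inside}, a thin open cone $\mathcal C$ around
$-\Phi_{ta_0}'(1)$ is proper in $U$. These choices do not involve $f$. The set
$$A:=\{a:\ |a-ta_0|<t^2,\ -\Phi_a'(1)\in\mathcal C\}$$
is open and nonempty. For $a\in A$ and $s$ near $1$ we have $\Phi_a(s)\in\mathcal C$ and
$\Phi_a(s)=O(1-s)$. So Proposition~\ref{rigid} applies to $\Psi=f\circ\Phi_a$ and gives
$f\circ\Phi_a=\Phi_a$. By Lemma~\ref{fill}, $f(z)-z$ vanishes on a generic submanifold of
$U_0$, and hence on all of $U_0$. This proves Theorem~\ref{main}. Taking $U=V$ gives
Theorem~\ref{self} and Corollary~\ref{hyp}.\qed

\begin{Rem}
The weaker asymptotic condition mentioned in \cite[\S2]{BZZ06}, namely
$f(z)-z=o(|z|^2)$ and $\la\xi,f(z)-z\ra=o(|z|^3)$, is also sufficient.
Since $\Phi_a^*(s)=\xi+O(1-s)$, it still gives $G(s)=o((1-s)^3)$.
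\end{Rem}

\section{Nonminimal edges}

We end with two complements on the role of minimality. A real-analytic $M$ that is minimal at $p$ is of
finite type at $p$, and hence minimal nearby (see \cite[Chapter~I]{BER99}).
So the first one shows that Theorem~\ref{main} covers every real-analytic edge
for which \cite[Theorem~2.2]{BZZ06} is true.

\begin{Pro}\label{sharp}
Let $M$ be real-analytic, not minimal at $0$, and the edge of some strongly pseudoconvex wedge at $0$.
Then there are strongly pseudoconvex wedges $U,V$ with edge $M$ at $0$ and a germ
$f\colon U\to V$, different from the identity, with $f(z)=z+O(|z|^4)$.
\end{Pro}

\begin{proof}
The local CR orbit $S$ of $0$ is a real-analytic submanifold of some codimension $k\ge1$ in $M$.
It lies in a complex submanifold of codimension $k$ in $\C^N$, its intrinsic complexification
\cite[Chapter~I]{BER99}. Write the latter as $\{\eta=0\}$, with $\eta$ a holomorphic submersion to $\C^k$.
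The space $d\eta(T_0M)$ has real dimension at most $k$ and spans $\C^k$, so we may assume
that it is $\R^k$. Then $\Re\eta$ defines $S$ in $M$, while $\Im\eta|_M$ vanishes on $S$ and has zero
differential at $0$. Hence $\Im\eta=o(|\Re\eta|)$ on $M$ as $z\to0$, and
$P:=(\eta_1^2+\dots+\eta_k^2)^2$ equals $|\eta|^4(1+o(1))$ on $M$.
Projecting $z$ to $M$ along the $y$-space, we can write $P(z)=\tau+o(\tau+|\rho(z)|)$ with $\tau=\tau(z)\ge0$.

Put $\ell:=L(v_0)$ and $f(z):=z+(iP(z)\ell,0)$. Then
$$-\rho(f(z))=-\rho(z)+\tau\ell+o(\tau+|\rho(z)|).$$
If $\G\ll\widetilde\G$ are thin convex cones around $\ell$, it follows that $f$ maps
$U=\{-\rho\in\G\}$ into $V=\{-\rho\in\widetilde\G\}$ near $0$.
\end{proof}

For the domains with corners of \cite[Example~2.1]{BZZ06}, one can attach the discs
to a face instead of the edge.

\begin{Pro}\label{corner}
Let $W=\{\rho_1<0,\dots,\rho_d<0\}$ near $0$, where the $\rho_j$ are smooth and strictly plurisubharmonic,
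$\rho_j(0)=0$ and $\pa\rho_1\wedge\dots\wedge\pa\rho_d\ne0$. Then Theorem~\ref{self} holds for $W$
with no minimality assumption.
\end{Pro}

\begin{proof}
We may assume $d\ge2$. Apply \S\S\ref{support}--\ref{rigidity} to the hypersurface
$\Sigma=\{\rho_1=0\}$ in place of $M$. Inequality \eqref{supp}, and hence Proposition~\ref{rigid},
holds with $V=W$. Choose $v_0=v(a_0)\in T^c_0\Sigma$ with $\la\pa\rho_j(0),v_0\ra=1$ for $j\ge2$.
By \eqref{expand}, the equations
$$\Im\la\pa\rho_j(0),\Phi_a'(1)\ra=0,\qquad j=2,\dots,d,$$
define a manifold $A$ near $a=0$, and $v(T_0A)$ spans $T^c_0\Sigma$ over $\C$.
Moreover, $A$ contains a smooth curve $a(t)=ta_0+O(t^2)$.

Let $t>0$ be small and let $a\in A$ satisfy $|a-a(t)|<t^2$. For $j\ge2$ we have
$\rho_j(\Phi_a(e^{i\vartheta}))=-2t(1-\cos\vartheta)+O(t^2)$ in $C^2$. By the definition of $A$,
the error and its derivative vanish at $\vartheta=0$. So all the functions $\rho_j\circ\Phi_a$, $j\ge1$,
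are nonpositive on $\pa\D$. By the maximum principle and the Hopf lemma, $\Phi_a(\D)\subset W$ and
a thin cone around $-\Phi_a'(1)$ is proper in $W$. As before, Proposition~\ref{rigid} gives
$f\circ\Phi_a=\Phi_a$ for all $a\in A$ close to $a(t)$.

As in Lemma~\ref{fill}, it now suffices to show that, for small $t$, the derivatives of
$(a,\zeta)\mapsto\Phi_a(\zeta)$ along $A\times\overline\D$ span $\C^N$ over $\C$ at $(a(t),-1)$.
As $t\to0$, the derivatives along $A$ tend to the vectors of $v(T_0A)$, which span $T_0^c\Sigma$.
The vector
$$X_t:=t^{-2}\big(t\,\pa_t\Phi_{a(t)}(-1)+2\Phi_{a(t)}'(-1)\big)$$
stays bounded by \eqref{expand}. Its first summand is tangent to $\Sigma$, so \eqref{depth}, written for
$\rho_1$ and its Levi form $L_1$, gives $d\rho_1(X_t)\to-4L_1(v_0)\ne0$.
Thus $X_t$ supplies the missing direction.
\end{proof}

\end{document}
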